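# Almost strictly pure models of pure t-modules: normal forms, fields of definition and tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Maurischat proved that a pure Anderson $t$-module becomes isomorphic to an almost strictly pure one over some finite extension of the base field. We show that a stronger normal form exists over a separable extension of explicitly bounded degree, and that the exponential growth of the bound is unavoidable. We determine exactly the fields over which no extension is ever needed. We also disprove their conjecture on tensor products, for every $q$, and prove it for $t$-modules in normal form.

## 1. Introduction

Let $K\supset\mathbb F_q$ be a field of characteristic $p$, and fix $\theta\in K$. Let $k$ be an algebraic closure of $K$, and $K^s\subset k$ the separable closure. Put $z=1/t$ and $\sigma=\tau^{-1}$. The rings $K\{\tau\}$, $k[[\sigma]]$ and $k((\sigma))$ are the skew rings with $\tau c=c^q\tau$.

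A $t$-module $\phi$ of dimension $d$ over $K$ is given by a matrix $\phi_t\in\operatorname{Mat}_d(K\{\tau\})$ whose constant term is $\theta I$ plus a nilpotent matrix. Its motive is $M_\phi=K\{\tau\}^{1\times d}$, with $tx=x\phi_t$. The Carlitz module is $C_t=\theta+\tau$. One calls $\phi$

- *abelian of rank $r$* if $M_\phi$ is free of rank $r$ over $K[t]$;
- *pure* if moreover $k((z))\otimes_{K[t]}M_\phi$ contains a $k[[z]]$-lattice $\Lambda$ with $t^a\Lambda=\tau^b\Lambda$ for some $a,b\ge1$;
- *almost strictly pure* if some $\phi_{t^n}$ has positive degree and invertible leading coefficient, and *strictly pure* if one can take $n=1$.

### Previously known results

Almost strictly pure $t$-modules are pure, by Namoijam and Papanikolas [NP, §4.5]. Lucas [Lu] showed that the converse fails in fixed coordinates. The strongest converse I know of is the following.

> **Theorem** (Chen–Maurischat [CM, Theorem 5.5]). A pure $t$-module over $K$ is isomorphic, over some finite extension $L/K$, to an almost strictly pure $t$-module. The latter can be chosen strictly pure if and only if $r/d\in\mathbb Z$.

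This statement gives no information about $L$. Chen and Maurischat ask when an extension is really needed [CM, Remark 5.6]. They also conjecture that the tensor product of two almost strictly pure $t$-modules over $K$ is almost strictly pure in suitable coordinates over $K$ [CM, Conjecture 6.4]. This is known for algebraically closed $K$ [CM, Theorem 6.1]. It is also known, by explicit formulas, for Carlitz tensor powers and for the product of two Drinfeld modules (see [Ha], [NP, §4.5], [CM, §6.1]).

### New results

**Definition.** A $t$-module $\psi$ is *in normal form* if it is almost strictly pure and $\psi_t^{-1}\in\operatorname{Mat}_d(k[[\sigma]])$.

Strictly pure $t$-modules are in normal form. For a pure $t$-module of dimension $d$ and rank $r$, put
$$m=\gcd(d,r),\qquad u=d/m,\qquad v=r/m,\qquad Q=q^v,\qquad P=\frac{Q^d-1}{Q-1}.$$
Call $\phi$ *simple over $K$* if every nonzero $K[t]\{\tau\}$-submodule of $M_\phi$ has $K[t]$-rank $r$.

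**Theorem A.** *Let $\phi$ be pure over $K$, and let $s=\deg_\tau\phi_t$. There are a finite separable extension $L/K$ and a $t$-module $\psi$ over $L$, isomorphic to $\phi$ over $L$, with the following properties.*

1. *$\psi$ is in normal form and $\deg_\tau\psi_t\le v$. For $0\ne a\in\mathbb F_q[t]$, the leading coefficient of $\psi_a$ is invertible if and only if $u\mid\deg a$.*
2. *$[L:K]\le P^{(d-1)(ds-r)/2}$.*
3. *If $\phi$ is simple over $K$, then also $[L:K]\le P^{(d-1)r/2}$, independently of $s$.*

Part 1 contains the theorem of Chen and Maurischat, which our proof does not use. For $d=r=2$ the bound in part 2 is $(q+1)^{s-1}$. The next result shows that the base $q+1$ cannot be replaced by any number smaller than $q$.

**Theorem B.** *Let $K=\mathbb F_q(\theta)$ with $\theta$ transcendental. Let $s\ge2$, and let $\wp\in\mathbb F_q[\theta]$ be irreducible of degree $s-1$. The $t$-module*
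$$\phi_t=\begin{pmatrix}C_t&0\\ \wp^{-1}C_{t^s}&C_t\end{pmatrix}$$
*is pure with $d=r=2$. The least degree of an extension of $K$ over which $\phi$ is isomorphic to an almost strictly pure $t$-module is exactly $q^{s-1}$.*

Call $x\in k^\times$ a *radical* if $x^n\in K$ for some $n\geq1$ prime to $p$.

**Theorem C.** *For any $K$ and $\theta$, the following are equivalent.*

1. *Every pure $t$-module over $K$ is isomorphic over $K$ to an almost strictly pure one.*
2. *$K^s$ is generated over $K$ by radicals.*

Thus no extension is needed when $K$ is algebraic over $\mathbb F_q$. Extensions are sometimes needed over every field with a nontrivial discrete valuation, and so over every global or local function field. Indeed, radicals generate tamely ramified extensions, whereas $x^p-x=1/\pi$ is wildly ramified for a uniformizer $\pi$.

**Theorem D.**

1. *If $\phi_1,\phi_2$ are in normal form over $K$, then $\phi_1\otimes\phi_2$ is in normal form in suitable coordinates over $K$. In particular, every finite tensor product of strictly pure $t$-modules is almost strictly pure in suitable coordinates over $K$.*
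2. *Conjecture 6.4 of [CM] is false for every $q$. Over the rational function field $K=\mathbb F_q(\theta)$, the $t$-module*
$$\phi_t=\begin{pmatrix}C_t&0\\ C_{t^5}&C_t\end{pmatrix}$$
*is almost strictly pure, but $\phi\otimes C^{\otimes(p-1)}$ is not isomorphic over $K$ to an almost strictly pure $t$-module.*

In particular, having a normal form over a given field is strictly stronger than being almost strictly pure over that field.

**Origins of the method.** We translate choices of coordinates into lattices complementary to the motive. The use of $k[[\sigma]]$-lattices comes from [Ma] and [CM]. The Galois action on these lattices is the one underlying the $\infty$-adic representations of J.-K. Yu and Mornev; see [Mo]. Step 2 of §3 adapts a stabilization argument familiar from [RZ, Proposition 2.17].

## 2. Coordinates and lattices

For $K\subset L\subset k$ put $G_L=\operatorname{Aut}(k/L)$, and put $G=G_K$.

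Let $M_K$ be a free $K[t]$-module of rank $r$ with a Frobenius-semilinear operator $\tau$. Assume that $M=k\otimes_KM_K$ is the motive of a pure $t$-module of dimension $d$ over $k$. Put $M_L=L\otimes_KM_K$.

A *model over $L$* is a $t$-module $\psi$ defined by $t\kappa=\psi_t\kappa$, where the column $\kappa$ is an $L\{\tau\}$-basis of $M_L$. If $M_K=M_\phi$, the models over $L$ are exactly the $t$-modules isomorphic to $\phi$ over $L$. Tensor products of motives are taken over $K[t]$, with diagonal $\tau$-action.

We use three published facts.

**(F1)** [A, Lemma 1.10.1, Proposition 1.11.1]. In the definition of purity, the weight $a/b$ equals $d/r$. A tensor product of pure motives over $k$ is pure, and weights add.

**(F2)** [Ma, Proposition 7.8], restated in [CM, Proposition 5.1]. For an abelian motive $M$ over $k$ there is a natural identification
$$V:=k((z))\otimes_{k[t]}M=k((\sigma))\otimes_{k\{\tau\}}M,$$
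compatible with $t$ and $\tau$. A $\sigma$-stable $k[[z]]$-lattice is a $k[[\sigma]]$-lattice, and a $z$-stable $k[[\sigma]]$-lattice is a $k[[z]]$-lattice.

**(F3)** Lang's theorem [La]. If $\Psi$ is a bijective $q^n$-semilinear map, $n\ge1$, of a finite-dimensional $k$-space $X$, then $X=k\otimes_{\mathbb F_{q^n}}X^{\Psi}$.

Put
$$\Phi=z^u\tau^v.$$
This is a $Q$-semilinear bijection of $V$. By purity, some power $\Phi^{n_0}$ fixes a $k[[z]]$-lattice. Summing its translates by $\sigma^i$ for $0\le i<n_0v$ gives a lattice $\Lambda_*$ over both $k[[z]]$ and $k[[\sigma]]$, with $\Phi^{n_0}\Lambda_*=\Lambda_*$. Hence the $z$-adic and $\sigma$-adic topologies of $V$ agree. The group $G$ acts on $V$ by continuous semilinear maps commuting with $t$ and $\tau$.

From now on, *lattice* means $k[[\sigma]]$-lattice in $V$. Define
$$\chi(\Lambda)=\dim_k(M\cap\Lambda)-\dim_k V/(M+\Lambda).$$
If $\Lambda\subset\Lambda'$, then $\chi(\Lambda')-\chi(\Lambda)=\dim\Lambda'/\Lambda$. So $\chi(t\Lambda)-\chi(\Lambda)$ and $\chi(\tau\Lambda)-\chi(\Lambda)$ do not depend on $\Lambda$. Evaluating at $\Lambda_*$ gives
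$$\chi(t\Lambda)=\chi(\Lambda)+r,\qquad \chi(\tau\Lambda)=\chi(\Lambda)+d.\tag{1}$$

Call $\Lambda$ a *complement* if $V=M\oplus\Lambda$. Call it *periodic* if $\Phi^n\Lambda=\Lambda$ for some $n\ge1$. By (1), periodicity is equivalent to $t^a\Lambda=\tau^b\Lambda$ for some $a,b\ge1$.

Suppose $\Phi^n$ fixes lattices $\Lambda'\subset\Lambda$. Then every $\Phi^n$-fixed vector of $\Lambda/\Lambda'$ lifts to a fixed vector of $\Lambda$: by (F3) it lifts successively to each $\Lambda/\sigma^i\Lambda'$. In particular, $\Lambda$ has a $k[[\sigma]]$-basis of $\Phi^n$-fixed vectors.

**Lemma 2.1.** *The stabilizer in $G$ of any lattice is open. If $\Lambda$ is periodic and $G_L$-stable, then $M\cap\Lambda$ is spanned over $k$ by elements of $M_L$.*

*Proof.* Let $R$ be the $k[[z]]$-span of a $K[t]$-basis of $M_K$. Choose $N$ with $z^NR\subset\Lambda\subset z^{-N}R$. Say that $\Lambda$ is *defined over* a field $E\supset K$ if the subspace $\Lambda/z^NR$ of $z^{-N}R/z^NR=k^{2Nr}$ is. Equivalently, $\Lambda$ is the closed $k$-span of its intersection with $E((z))\otimes M_K$. Every lattice is defined over a finite extension $E$ of $K$, which proves the first claim.

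If $\Lambda$ is defined over $E$, then so are $t^{\pm1}\Lambda$, and $\tau\Lambda$ is defined over $KE^q$. Hence a periodic $\Lambda$ is defined over $KE^{q^j}$ for arbitrarily large $j$. These fields are separable over $K$ for large $j$.

If $\Lambda$ is also $G_L$-stable, Galois descent shows that it is defined over $L$. So is $M\cap\Lambda$, the kernel of $M\cap z^{-N}R\to z^{-N}R/\Lambda$. ∎

For a $k\{\tau\}$-basis $\kappa$ of $M$, put $\Lambda_\kappa=\bigoplus_i\sigma k[[\sigma]]\kappa_i$. This is a complement. If $\psi$ is the corresponding model and $a\in\mathbb F_q[t]$, the relation $a\kappa=\psi_a\kappa$ gives
$$
\begin{aligned}
a\Lambda_\kappa\subset\tau^n\Lambda_\kappa&\iff\deg_\tau\psi_a\le n,\\
a\Lambda_\kappa=\tau^n\Lambda_\kappa&\iff\psi_a\text{ has degree $n$ and invertible leading coefficient},\\
z\Lambda_\kappa\subset\Lambda_\kappa&\iff\psi_t^{-1}\in\operatorname{Mat}_d(k[[\sigma]]).
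\end{aligned}\tag{2}
$$

**Proposition 2.2.** *Every $G_L$-stable periodic complement is $\Lambda_\kappa$ for some $L\{\tau\}$-basis $\kappa$ of $M_L$. Hence there is an almost strictly pure model over $L$ if and only if there is a $G_L$-stable periodic complement. There is a model in normal form over $L$ if and only if this complement can be chosen $z$-stable.*

*Proof.* Let $\Lambda$ be such a complement. Then $\tau\Lambda=(M\cap\tau\Lambda)\oplus\Lambda$. By Lemma 2.1, applied to $\tau\Lambda$, the space $M\cap\tau\Lambda$ has a $k$-basis $\kappa_1,\dots,\kappa_d$ in $M_L$. By Nakayama's lemma this is a $k[[\sigma]]$-basis of $\tau\Lambda$. Therefore
$$V=\Big(\bigoplus_ik\{\tau\}\kappa_i\Big)\oplus\Lambda.$$
The first summand lies in $M$, so it equals $M$. Thus the elements $\tau^j\kappa_i\in M_L$ form a $k$-basis of $M$, and hence an $L$-basis of $M_L$. The remaining assertions follow from (2). ∎

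## 3. Proof of Theorem A

We need an elementary fact about flags.

**Lemma 3.1.** *Let $H$ be an $m$-dimensional $\mathbb F_Q$-space, and let at most $Q$ chains of subspaces of $H_k=k\otimes H$ be given. Then $H$ has a basis $e_1,\dots,e_m$ such that every member $W$ of every chain satisfies*
$$H_k=W\oplus\langle e_1,\dots,e_{m-\dim W}\rangle_k.$$

*Proof.* Refine each chain to a complete flag. Suppose that $e_1,\dots,e_i$ have been chosen, with $i<m$. In each flag, the member of dimension $m-i-1$ spans, together with $e_1,\dots,e_i$, a hyperplane of $H_k$. These hyperplanes contain at most $1+Q(Q^{m-1}-1)<Q^m$ elements of $H$ in total. Choose $e_{i+1}\in H$ outside all of them. ∎

Let $M_K=M_\phi$, and let $\Lambda_0$ be the complement attached to the standard basis. Then $t\Lambda_0\subset\tau^s\Lambda_0$, so $ds\ge r$ by (1).

**Step 1: a $G$-stable filtration.** For $j\in\mathbb Z$ put
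$$F_j=\sum_{\substack{i\ge0,\ l\in\mathbb Z\\ iv+lu\le j}}t^i\tau^l\Lambda_0 .$$
Each operator in this sum is a power of $\Phi^{n_0}$ times some $t^{i'}\tau^{l'}$ with $0\le i'<n_0u$ and $l'\le j/u$. Comparing $\Lambda_0$ with $\Lambda_*$ shows that the sum is contained in a lattice. So $F_j$ is a $G$-stable lattice.

Clearly $\tau F_j=F_{j+u}$ and $tF_j\subset F_{j+v}$. In the chain
$$t^uF_j\subset t^{u-1}F_{j+v}\subset F_{j+uv}=\tau^vF_j,$$
the outer terms have the same $\chi$, because $ur=vd$. Hence $tF_j=F_{j+v}$ and $\Phi F_j=F_j$.

Choose integers $\alpha,\beta$ with $\alpha v+\beta u=-1$, and put $\Pi=t^\alpha\tau^\beta$. Then
$$\Pi F_j=F_{j-1},\qquad t=\Pi^{-v}\Phi^{\beta},\qquad \tau=\Pi^{-u}\Phi^{-\alpha}.\tag{3}$$
In particular, every quotient $F_j/F_{j-1}$ has dimension $d/u=m$.

**Step 2: comparison with $\Lambda_0$.** Put $\delta=\lfloor(d-1)(s-r/d)\rfloor$. We claim that
$$F_{-u\delta}\subset\Lambda_0\subset F_0.\tag{4}$$

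Let $F_j^n$ be the part of the sum defining $F_j$ with $i\le n$, so that $F_j^{-1}=0$. Let $\bar F_j^n$ be its image in $F_j/F_{j-1}$. Then
$$\bar F_j^{n+1}=\bar F_j^0+t\bar F_{j-v}^n,\qquad \bar F^n_{j+u}=\tau\bar F_j^n.$$
The numbers $g_n=\sum_{j=1}^u\dim\bar F_j^n$ are nondecreasing, start at $g_{-1}=0$, and eventually equal $d$. By the recursion, they are constant as soon as two consecutive ones agree. Hence $g_{d-1}=d$.

So $F_j=F_j^{d-1}+F_{j-1}$ for all $j$. This gives $F_0=F_0^{d-1}+\sigma F_0$, and therefore $F_0=F_0^{d-1}$ by Nakayama's lemma.

If $0\le i\le d-1$ and $iv+lu\le0$, then $t^i\tau^l\Lambda_0\subset\tau^{is+l}\Lambda_0\subset\tau^\delta\Lambda_0$. Thus $F_0\subset\tau^\delta\Lambda_0$, which proves (4).

**Step 3: construction of a complement.** Lift a basis of $\Phi$-fixed vectors of $F_0/F_{-1}$ to fixed vectors of $F_0$. Let $H$ be their $\mathbb F_Q$-span and $H_k$ their $k$-span. Every element of $V$ has a unique expansion
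$$\sum_j\Pi^{-j}x_j,\qquad x_j\in H_k,\quad x_j=0\text{ for }j\gg0.$$
Define the spaces of leading terms of $M$ by
$$W_j=\{x\in H_k:\Pi^{-j}x\in M+F_{j-1}\},\qquad w_j=\dim W_j.$$
By (4), $w_j=m$ for $j>0$ and $w_j=0$ for $j\le-u\delta$. Since $M$ is stable under $t$ and $\tau$, (3) gives
$$\Phi^{\beta}W_j\subset W_{j+v},\qquad \Phi^{-\alpha}W_j\subset W_{j+u}.$$
In particular, $w_j\le w_{j+v}$ and $w_j\le w_{j+u}$.

For each $0\le j<v$, the spaces $\Phi^{-\beta n}W_{j+nv}$, $n\in\mathbb Z$, form a chain. Since $v\le q^v=Q$, Lemma 3.1 applies to these $v$ chains. Let $U_i=\langle e_1,\dots,e_i\rangle_k$ be the resulting flag. Each $U_i$ is fixed by $\Phi$, so
$$H_k=W_j\oplus U_{m-w_j}\quad\text{for all }j.\tag{5}$$
Define
$$\Lambda=\Big\{\sum_j\Pi^{-j}x_j:\ x_j\in U_{m-w_j}\Big\}.$$
Then $F_{-u\delta}\subset\Lambda\subset F_0$ and $\Phi\Lambda=\Lambda$. The inequalities between the $w_j$ show that $\Lambda$ is stable under $\Pi^u$ and $\Pi^v$. By (3) it is stable under $\sigma$ and $z$. So $\Lambda$ is a lattice over both $k[[\sigma]]$ and $k[[z]]$.

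The leading term of a nonzero element of $M\cap\Lambda$ would lie in some $W_j\cap U_{m-w_j}=0$. Hence $M\cap\Lambda=0$. Also, (5) gives $F_j\subset M+\Lambda+F_{j-1}$ for all $j$. Since $F_{-u\delta}\subset\Lambda$, we get $M+\Lambda=V$. Thus $\Lambda$ is a complement.

**Step 4: proof of part 1.** The stabilizer of $\Lambda$ in $G$ is $G_L$ for a finite separable extension $L/K$. Proposition 2.2 gives a model $\psi$ over $L$ in normal form, with complement $\Lambda$.

Since $t\Lambda\subset t^u\Lambda=\tau^v\Lambda$, we have $\deg_\tau\psi_t\le v$. For $a\ne0$ we have $a\Lambda=t^{\deg a}\Lambda$. By (1) and $\Phi\Lambda=\Lambda$, this has the form $\tau^n\Lambda$ exactly when $u\mid\deg a$. Now apply (2).

**Step 5: proof of part 2.** The degree $[L:K]$ is the size of the $G$-orbit of $\Lambda$. We claim:

$(*)$ *If $\Lambda$ contains, or is contained in, some $F_j$ with codimension $\ell$, then $[L:K]\le P^\ell$.*

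Let $\Gamma\subsetneq\Gamma'$ be lattices fixed by $\Phi$. By (F3), the nonzero space $(\Gamma'\cap\tau\Gamma)/\Gamma$ contains a $\Phi$-stable line, and $\tau\Gamma/\Gamma$ has exactly $P$ such lines. Adding one line at a time, we see that at most $P^\ell$ lattices fixed by $\Phi$ contain $\Gamma$ with codimension $\ell$.

Similarly, the image of $\Gamma$ in $\Gamma'/\sigma\Gamma'$ lies in one of the $P$ hyperplanes stable under $\Phi$. This gives the same bound for sublattices. Since $F_j$ is $G$-stable, $(*)$ follows.

Now
$$\dim F_0/\Lambda+\dim\Lambda/F_{-u\delta}=d\delta\le(d-1)(ds-r).$$
Applying $(*)$ to the smaller summand proves part 2.

**Step 6: proof of part 3.** Let $j_0$ be minimal with $M\cap F_{j_0}\ne0$. Then $w_j=0$ for $j<j_0$, so $F_{j_0-1}\subset\Lambda$, with codimension $\ell=-\chi(F_{j_0-1})$. By Lemma 2.1 there is a nonzero $x\in M_K\cap F_{j_0}$.

If $\phi$ is simple, the submodule generated by $x$ has finite codimension in $M_K$. So the $t^ix$ span $V$ over $k((\sigma))$. Since $t$ is $k((\sigma))$-linear, $x,tx,\dots,t^{d-1}x$ is a basis. The vectors $\tau^lt^ix$ with $l\ge0$ and $0\le i<d$ are therefore $k$-independent. For large $j$, counting those with $j_0+iv+lu\le j$ gives
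$$\chi(F_j)=\dim(M\cap F_j)\ge\sum_{i=0}^{d-1}\frac{j-j_0-iv+1}{u}=m(j-j_0+1)-\frac{(d-1)r}{2}.$$
On the other hand, $\chi(F_j)=m(j-j_0+1)-\ell$. Hence $\ell\le(d-1)r/2$, and $(*)$ proves part 3. ∎

## 4. Proof of Theorem C

### Condition 2 implies condition 1

Consider the $G$-stable periodic lattices $\Lambda$ with $M\cap\Lambda=0$. There is at least one, by (4). All of them have $\chi\le0$, so there is a maximal one. Call it $\Lambda$.

Put $X=\tau\Lambda/\Lambda$, and let $\Psi$ be a positive power of $\Phi$ fixing $\Lambda$. Choose a basis $e_1,\dots,e_d$ of $\Psi$-fixed vectors of $X$. Each $e_i$ has open stabilizer in $G$, since it is represented by a vector with finitely many nonzero $z$-adic coefficients. By condition 2 there is a finite Galois extension $E/K$, generated by radicals, such that $G_E$ fixes every $e_i$. Radicals form a group, so $E$ has a $K$-basis of radicals.

For a member $x$ of this basis, put
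$$\xi_{x,i}=\sum_{g\in\operatorname{Gal}(E/K)}g(x)\,g(e_i).$$
These vectors are $G$-fixed. They span $X$, because the matrix $(g(x))_{g,x}$ is invertible. A suitable power $\Psi^n$ is $Q'$-semilinear with $x^{Q'-1}\in K$, and then $\Psi^n\xi_{x,i}=x^{Q'-1}\xi_{x,i}$.

So the preimage of $k\xi_{x,i}$ in $\tau\Lambda$ is a $G$-stable periodic lattice. If $\xi_{x,i}$ were not in the image of $M\cap\tau\Lambda$, this lattice would be larger than $\Lambda$ and would meet $M$ trivially, contradicting maximality. Hence $\tau\Lambda\subset M+\Lambda$. It follows that $M+\Lambda$ is $\tau$-stable, so it equals $V$. Proposition 2.2 now gives condition 1.

### Condition 1 implies condition 2

Assume that condition 2 fails. We construct a pure $t$-module with no $G$-stable periodic complement.

A *Frobenius module* is a finite-dimensional $K$-space $X$ with a $q^v$-semilinear map $\Psi$, for some $v\ge1$, whose matrix is invertible. A subspace is *periodic* if it is stable under a positive power of $\Psi$. By the argument of Lemma 2.1, periodic subspaces of $X$ correspond to $G$-stable periodic subspaces of $X_k=k\otimes X$. Call $X$ *split* if it is a sum of periodic lines.

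Let $E/K$ be a finite separable extension not generated by radicals. Then $(E,x\mapsto x^q)$ is a Frobenius module. Each of its periodic lines is spanned by a radical, so it is not split.

Choose a nonsplit Frobenius module $X$ of minimal dimension $d$. Then $d\ge2$, and one of the following holds.

- **Case I.** The only periodic subspaces are $0$ and $X$.
- **Case II.** $d=2$, and $X$ has exactly one periodic line.

Indeed, if Case I fails, then by minimality $X$ contains a periodic line, and the quotient by that line is split. So $X$ is a sum of periodic planes, one of which must be nonsplit. Minimality gives Case II.

Choose a basis $\mathbf x$ of $X$, and define $B\in\operatorname{GL}_d(K)$ by $\Psi\mathbf x=B^{-1}\mathbf x$. In Case II let $x_1$ span the periodic line. This line is $\Psi$-stable by uniqueness, so $B$ is lower triangular.

Replace $\Psi$ by $\Psi^{3(q-1)}$, so that $v\ge3$. In Case II this raises $B_{22}/B_{11}$ to an exponent which is a sum of $3(q-1)$ powers of $q$. So the ratio becomes $\mu^{q-1}$ for some $\mu\in K^\times$.

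Multiplying $B$ by a scalar does not change the periodic subspaces. Raising the entries of $B$ to the $q$-th power transports them by the coordinatewise Frobenius of $k^d$, which commutes with $G$. So in Case II we may assume
$$B=\begin{pmatrix}\mu^2&0\\ c&\mu^{q+1}\end{pmatrix},\qquad c':=(\mu^{q-1}c)^{1/q}\in K.$$

Put $D=\operatorname{diag}(1,\dots,1,\tau)$, let $E_{12}$ be the matrix unit, and define
$$\Theta=\begin{cases}B\tau^v&\text{in Case I},\\ B\tau^v+c'E_{12}\tau^{v-1}&\text{in Case II},\end{cases}\qquad \phi_t=\theta I+D\Theta D^{-1}.$$
Since $v\ge3$, the entries of $D\Theta D^{-1}$ lie in $K\{\tau\}\tau$. So $\phi$ is a $t$-module over $K$.

Let $\kappa$ be the standard basis of $M=k\otimes M_\phi$. In $k((\sigma))\otimes M$, put $\mathbf b=D^{-1}\kappa$, and let $F$ be the $k[[\sigma]]$-span of $\mathbf b$. Then
$$t\mathbf b=(D^{-1}\theta D+\Theta)\mathbf b,\qquad\text{so}\qquad tF=\tau^vF.\tag{6}$$

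*The $t$-module $\phi$ is pure.* Since $F\supset\Lambda_\kappa$, the space $M\cap\tau^nF$ surjects onto $\tau^nF/\tau^{n-1}F$ for all $n\ge1$. By (6) and induction, the finite-dimensional space $M\cap\tau^vF$ generates $M$ over $k[t]$. Also $M$ is torsion-free, because $t$ raises the degree for the filtration $(\tau^nF)_n$ by exactly $v$. Both properties descend to $K$, so $\phi$ is abelian. By (6) and (F2) it is pure of weight $1/v$.

*The $G$-stable periodic lattices.* By (6), $(F/\sigma F,\Phi)$ is $G$-equivariantly isomorphic to $(X_k,\Psi)$. Let $\Lambda$ be a $G$-stable periodic lattice.

In Case I, take $i$ minimal with $\Lambda\subset\tau^iF$. The image of $\sigma^i\Lambda$ in $F/\sigma F$ is nonzero, $G$-stable and periodic, so it is everything. Hence $\Lambda=\tau^iF$.

In Case II, let $F'$ be the lattice with basis $(b_2,\tau b_1)$. By (6), modulo $\tau^{v-1}F'$,
$$tb_2\equiv\mu^{q+1}\tau^vb_2,\qquad t(\tau b_1)\equiv c'^{\,q}\tau^vb_2+\mu^{2q}\tau^v(\tau b_1).$$
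The leading matrix here is $\mu^{q-1}B$. So $\Phi F'=F'$, and the only $G$-stable periodic line of $F'/\sigma F'$ is $kb_2=F/\sigma F'$. Likewise, the only such line of $F/\sigma F$ is $kb_1=\sigma F'/\sigma F$.

Put $\Gamma_{2i}=\tau^iF$ and $\Gamma_{2i+1}=\tau^iF'$. For every $i$, the only $G$-stable periodic line of $\Gamma_i/\sigma\Gamma_i$ is $\Gamma_{i-1}/\sigma\Gamma_i$. Take $i$ minimal with $\Lambda\subset\Gamma_i$. The image of $\Lambda$ in $\Gamma_i/\sigma\Gamma_i$ is not contained in that line, so it is everything. Hence $\Lambda=\Gamma_i$.

In both cases, either $\Lambda$ contains $b_1=\kappa_1\in M$, or $\Lambda\subset\sigma F\subsetneq\Lambda_\kappa$. So $\Lambda$ is not a complement. By Proposition 2.2, condition 1 fails. ∎

## 5. Proof of Theorem D, part 1

For $i=1,2$, let $M_i=k\otimes M_{\phi_i}$, and let $\Lambda_i$ be its standard complement. It is $G$-stable, periodic and a $k[[z]]$-lattice.

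Choose a $k$-basis $\mathcal E_i$ of $M_i\cap t\Lambda_i$. Argue as in Proposition 2.2, with $t$ in place of $\tau$. This shows that $\mathcal E_i$ is both a $k[[z]]$-basis of $t\Lambda_i$ and a $k[t]$-basis of $M_i$. Therefore
$$\Lambda=t\,(\Lambda_1\otimes_{k[[z]]}\Lambda_2)=\bigoplus_{e_1\in\mathcal E_1,\ e_2\in\mathcal E_2}zk[[z]]\,(e_1\otimes e_2)$$
is complementary to $M_1\otimes_{k[t]}M_2$.

It is $G$-stable. It is $\sigma$-stable because $\sigma$ acts diagonally, so it is a lattice by (F1) and (F2). Choose $a_1,a_2,n\ge1$ with $t^{a_i}\Lambda_i=\tau^n\Lambda_i$. Then $t^{a_1+a_2}\Lambda=\tau^n\Lambda$, so $\Lambda$ is periodic. Proposition 2.2 gives a model of $M_{\phi_1}\otimes M_{\phi_2}$ in normal form over $K$. ∎

## 6. Proofs of Theorem B and Theorem D, part 2

Let $K=\mathbb F_q(\theta)$ with $\theta$ transcendental. Let $b\in K$ and $s\ge2$. Let $\epsilon^2=0$, and let $f^{(1)}$ denote the coefficientwise $q$-th power, fixing $t$ and $\epsilon$. For $n\ge1$ define
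$$N_n=K[t][\epsilon],\qquad \tau f=(t-\theta)^{n-1}(t-\theta-\epsilon bt^s)f^{(1)}.$$
Then $N_n=N_1\otimes M_C^{\otimes(n-1)}$.

The module $N_1$ is an extension of $M_C$ by $M_C$, with $K\{\tau\}$-basis $(\epsilon,1)$. The corresponding model is
$$\phi_t=\begin{pmatrix}C_t&0\\ bC_{t^s}&C_t\end{pmatrix}.$$
It is pure of weight $1$, because $z\tau$ fixes $k[[z]]+t^{s-1}k[[z]]\epsilon$. Hence $N_n$ is pure of weight $n$. For $M_K=N_n$ we have $V=k((z))[\epsilon]$ and $\Phi=z^n\tau$.

Choose $h=\sum h_iz^i\in1+zK^s[[z]]$ and $y=\sum y_iz^i\in K^s[[z]]$ with
$$h^{(1)}=(1-\theta z)h,\qquad y^{(1)}-y=\frac b{1-\theta z}.$$
In terms of coefficients,
$$h_i^q-h_i=-\theta h_{i-1},\qquad y_i^q-y_i=b\theta^i.\tag{7}$$
The unit $\omega=h^{-n}(1+\epsilon t^{s-1}y)$ satisfies $\Phi\omega=\omega$. For $g\in G$ we have $g\omega=\rho_g\omega$, where
$$\rho_g=\gamma_g^{\,n}(1+\epsilon t^{s-1}\beta_g),\qquad \gamma_g=\frac h{gh}\in1+z\mathbb F_q[[z]],\qquad \beta_g=gy-y\in\mathbb F_q[[z]].\tag{8}$$

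**Lemma 6.1.** *Let $\Lambda$ be a periodic complement for $N_n$. Let $\mathcal R$ be the ring of all $f\in\mathbb F_q((z))[\epsilon]$ with $f\Lambda\subset\Lambda$.*

*(a) If $g\in G$ fixes $\overline{\mathbb F}_q$ pointwise and stabilizes $\Lambda$, then $\rho_g\in\mathcal R$.*

*(b) If $f\in\mathbb F_q((z))$ and $\epsilon f\in\mathcal R$, then $f\in\mathbb F_q[[z]]$.*

*Proof.* (a) For some $j$, the lattice $\Lambda$ has a $k[[\sigma]]$-basis of $\Phi^j$-fixed vectors. These lie in $\mathbb F_{q^j}((z))[\epsilon]\,\omega$, on which $g$ acts as multiplication by $\rho_g$. So $\rho_g$ maps this basis into $\Lambda$. Multiplication by $\rho_g$ is $k[[\sigma]]$-linear, which proves (a).

(b) Assume $f\ne0$. Put $\Lambda'=\{x\in k((z)):\epsilon x\in\Lambda\}$, and let $\Lambda''\subset k((z))$ be the image of $\Lambda$ modulo $\epsilon$. Both are commensurable with $k[[z]]$. Since $\Lambda$ is a complement,
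$$k[t]\cap\Lambda'=0,\qquad k[t]+\Lambda''=k((z)).$$
Define $\chi_0$ for the pair $k[t]\subset k((z))$ as $\chi$ was defined for $M\subset V$. Then $\chi_0(\Lambda')\le0\le\chi_0(\Lambda'')$. The inclusion $f\Lambda''\subset\Lambda'$ gives $\chi_0(\Lambda'')+\deg_tf\le\chi_0(\Lambda')$. So $\deg_tf\le0$. ∎

### Proof of Theorem B

Take $n=1$ and $b=1/\wp$. Let $I\subset G$ be an inertia group at $\wp$. It fixes $\overline{\mathbb F}_q$. It also fixes $h$, because the equations (7) for the $h_i$ are étale at every finite place.

We claim that the homomorphism
$$I\longrightarrow\mathbb F_q[z]/(z^{s-1}),\qquad g\longmapsto\beta_g,$$
is surjective. If not, there are $c_0,\dots,c_{s-2}\in\mathbb F_q$, not all zero, such that $Y=\sum c_iy_i$ satisfies $\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(gY-Y)=0$ for all $g\in I$. Then $I$ fixes $Z=Y+Y^p+\dots+Y^{q/p}$. But
$$Z^p-Z=Y^q-Y=\wp^{-1}\sum_{i=0}^{s-2}c_i\theta^i$$
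has a simple pole at $\wp$, so $K(Z)/K$ is ramified there. This contradiction proves the claim.

Suppose there is an almost strictly pure model over a finite extension $L$, with complement $\Lambda$. For $g\in I\cap G_L$, formula (8) and Lemma 6.1(a) give $\epsilon t^{s-1}\beta_g\in\mathcal R$. By Lemma 6.1(b), $\beta_g\equiv0\pmod{z^{s-1}}$. Hence
$$[L:K]\ge[I:I\cap G_L]\ge q^{s-1}.$$

Conversely, let $L=K(y_0,\dots,y_{s-2})$, which has degree at most $q^{s-1}$. Put
$$\omega_0=1+\epsilon\sum_{i=0}^{s-2}y_it^{s-1-i},\qquad \Lambda=zk[[z]][\epsilon]\,\omega=zk[[z]][\epsilon]\,\omega_0.$$
The first expression for $\Lambda$ shows that $t\Lambda=\tau\Lambda$. The second shows that $\Lambda$ is a $G_L$-stable complement, because $\omega_0$ is a unit of $L[t][\epsilon]$. By Proposition 2.2 and (2), there is even a strictly pure model over $L$. ∎

### Proof of Theorem D, part 2

Take $b=1$ and $s=5$. Then $\phi_t=C_tI_2+C_{t^5}E_{21}$. The two summands commute, and the second has square zero. So $\phi_{t^p}=C_{t^p}I_2$, and $\phi$ is almost strictly pure. The Carlitz tensor power $C^{\otimes(p-1)}$ is also almost strictly pure. The motive of their tensor product is $N_p$, so we take $n=p$.

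Let $G^0=G_{\overline{\mathbb F}_q(\theta)}$. We first show that $g\mapsto\gamma_g$ maps $G^0$ onto $1+z\mathbb F_q[[z]]$. Extend the degree in $\theta$ to $k$. By (7), $\deg h_i=(1+\deg h_{i-1})/q$, so
$$\deg h_i=q^{-1}+\dots+q^{-i}.$$
This fraction has denominator $q^i$. Hence $h_i$ has at least $q^i$ conjugates over $\overline{\mathbb F}_q(\theta)$. So $\gamma_g\bmod z^{i+1}$ takes all $q^i$ possible values on $G^0$. Surjectivity follows by compactness.

Write $'$ for $d/dz$. Logarithmic differentiation of $h^{(1)}=(1-\theta z)h$ shows that we may take
$$y=y_0-zh'/h,\qquad y_0^q-y_0=1.$$
Since $y_0\in\overline{\mathbb F}_q$, we get $\beta_g=z\gamma_g'/\gamma_g$ for $g\in G^0$.

Suppose that $N_p$ has an almost strictly pure model over $K$, with complement $\Lambda$. By (8) and Lemma 6.1(a),
$$\gamma^p+\epsilon t^3\gamma^{p-1}\gamma'\in\mathcal R\qquad\text{for all }\gamma\in1+z\mathbb F_q[[z]].$$
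Taking $\gamma=1+z^i$ and subtracting $1$ gives
$$A_i:=z^{ip}+i\epsilon t^3z^{i-1}(1+z^i)^{p-1}\in\mathcal R\qquad(i\ge1).$$
Choose $i\in\{2,3\}$ prime to $p$. The ring $\mathcal R$ then contains
$$A_i-A_1^{\,i}=i\epsilon t^3\Big(z^{i-1}(1+z^i)^{p-1}-z^{p(i-1)}(1+z)^{p-1}\Big).$$
This element is $\epsilon f$ with $\deg_tf=4-i\ge1$, contradicting Lemma 6.1(b). ∎

**Remark.** The conjecture fails even when one factor is the Carlitz module itself. Since $N_1$ has an almost strictly pure model over $K$ and $N_p$ has none, there is an $n<p$ such that $N_n$ has one and $N_n\otimes M_C$ has none.
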